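\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bm}{\mathbf m}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A Short Proof of a Lower Bound for Sign Changes of Hecke Eigenvalues on $\mathrm{GL}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(m,1)$ be the Hecke eigenvalues of a self-dual Hecke-Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. We give a short unconditional proof that they change sign $\gg_\varepsilon X^{1-\varepsilon}$ times up to $X$. This contains both parts of a theorem of J\"a\"asaari, in which the unconditional exponent was $5/6$. The proof applies Plancherel's theorem to a random product of primes. It needs neither bounds on the critical line nor the Matom\"aki-Radziwi{\l\l} theorem.
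\end{abstract}

\maketitle

\section{Introduction}

The signs of real Hecke eigenvalues form a multiplicative function with values in $\{-1,0,1\}$, just as a real Dirichlet character does, and many classical questions about characters can be asked about them \cite{KLSW}. One such question is how often the sign changes. Vanishing terms are discarded here: a sign change of $\{f(m)\}_{m\leq X}$ is a pair of integers $a<b\leq X$ such that $f(a)f(b)<0$ and $f(m)=0$ for $a<m<b$. For Hecke cusp forms on $\mathrm{SL}_2(\mathbb Z)$, Matom\"aki and Radziwi{\l\l} \cite{MR-signs} proved that the number of sign changes has the same order as the number of non-zero terms.

Let $\phi$ be a self-dual Hecke-Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$ with Fourier coefficients $A(m,n)$, normalised by $A(1,1)=1$. Its Hecke eigenvalues $A(m,1)$ are real and multiplicative. Qu \cite{Qu} showed that they change sign infinitely often, and Lau, Liu, and Wu \cite{LLW} found $\gg X^{1/3}$ sign changes up to $X$. J\"a\"asaari \cite[Theorem 1]{J1} then proved that if $L(1/2+it,\phi)\ll_\varepsilon(3+|t|)^{\theta+\varepsilon}$, then the number of sign changes is
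\begin{align}\label{old}
\gg_\varepsilon X^{1/(2\theta)-\varepsilon}\quad\text{if }\theta>\tfrac12,\qquad\text{and}\qquad\gg_\varepsilon X^{1-\varepsilon}\quad\text{if }0\leq\theta\leq\tfrac12.
\end{align}
The subconvexity exponent $\theta=3/5$ of Lin, Nunes, and Qi \cite{LNQ} gives $X^{5/6-\varepsilon}$. Lesesvre, Ng, and Wang \cite{LNW} extended this method to general $L$-functions. Recently J\"a\"asaari \cite[Corollary 1.6]{J2} determined the order of magnitude of the number of sign changes, using the deep work of Matom\"aki and Radziwi{\l\l} \cite{MR-II} on sparsely supported multiplicative functions in short intervals.

The purpose of this note is to prove (\ref{old}) by a short argument, which gives the stronger of the two bounds whatever the value of $\theta$.

\begin{theorem}\label{main}
Let $\phi$ be a self-dual Hecke-Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$ and let $\varepsilon>0$. For all sufficiently large $X$, the sequence $\{A(m,1)\}_{m\leq X}$ changes sign $\gg_\varepsilon X^{1-\varepsilon}$ times.
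\end{theorem}

\noindent The statement also follows from the sharper result of \cite{J2}, so our contribution is the proof. The results of \cite{J1} on families of forms are not considered here.

As in \cite{MR-signs,J1}, we detect a sign change in a short interval by comparing a signed sum $S_1$ with its unsigned counterpart $S_2$. The simplification comes from the choice of weights. We keep only the signs of the eigenvalues, and sum over the products
\begin{align*}
m=q\,p_1\cdots p_r
\end{align*}
of one large prime $q>X^{1-\varepsilon}$ and about $(\log X)^{1/5}$ small primes $p_i$, all chosen independently at random. The large prime makes $S_2$ bounded pointwise. Each small prime multiplies the Fourier transform of $S_1$ by the same Dirichlet polynomial $D(t)$, which is trivially at most $1$ in modulus. As there are many small primes, any bound $|D(t)|\leq\rho$ with a constant $\rho<1$ is enough to make $S_1$ negligible. This weak bound holds at all relevant frequencies. Indeed, if it failed then $\operatorname{sgn}(A(p,1))p^{-it}$ would be nearly constant on a positive proportion of the small primes. For small $t$ this is ruled out because both signs occur. For larger $t$ we square, which removes the unknown signs and leaves a question about the Riemann zeta function.

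There is therefore no exceptional set of frequencies. Such a set is the reason for the large value estimates and the subconvexity bound in \cite{J1,LNW}, and for much of the work in \cite{MR-II}. We also avoid contour shifts, sieve weights, and the removal of coprimality conditions. Apart from standard facts on symmetric power lifts and their prime number theorem, we quote only the classical Vinogradov-Korobov bound for $\zeta'/\zeta$, and only in the half-plane $\Re s>1$.

Several of the devices are borrowed. The use of primes a little larger than $\exp((\log X)^{2/3})$ to reach intervals of length $X^\varepsilon$ is taken from the note \cite{MR-note} on the Liouville function. Majorising an unknown set of primes by the von Mangoldt function inside a square is the idea behind the Hal\'asz inequality for primes \cite[Lemma 11]{MR-I}. Raising a spectral gap to a high power is the usual way to study a random walk on an abelian group. Finding signs at primes through polynomial inequalities and symmetric powers is also well known, see for example \cite{KLSW,J2}.

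Finally, beyond multiplicativity the form $\phi$ enters only through Lemma \ref{primes} below. The same proof therefore gives $\gg_\varepsilon X^{1-\varepsilon}$ sign changes for every real multiplicative function $f$ such that
\begin{align*}
\sum_{\substack{x<p\leq x^\kappa\\ \pm f(p)>0}}\frac{\log p}p\gg_\kappa\log x
\end{align*}
for both signs, every fixed $\kappa>1$, and all large $x$. In particular, this condition is all that one would have to verify for self-dual forms of higher rank.

\section{Notation}

The form $\phi$ is fixed, and implied constants and the meaning of ``sufficiently large'' may depend on it. We put $g(m):=\operatorname{sgn}A(m,1)$, with $\operatorname{sgn}0=0$, so that $g$ is multiplicative. The letter $p$ denotes a prime and $\Lambda$ is the von Mangoldt function. Bold letters are random integers, and $\Prob$ and $\E$ denote probability and expectation. All expectations are finite weighted sums. We write $1_{\mathcal X}$ for the indicator function of a set $\mathcal X\subset\mathbb R$ and $|\mathcal X|$ for its Lebesgue measure. The Fourier transform is $\widehat h(t):=\int_{\mathbb R}h(u)e^{-itu}\dd u$.

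\section{Useful results}

We first state the results of Ramakrishnan \cite[Theorem A]{Ram} and of Kim and Shahidi \cite[Theorem 6.1]{KS} on functorial lifts. All representations are automorphic and over $\mathbb Q$, and ``unramified'' means unramified at every finite prime.

\begin{lemma}\label{lifts}
(i) An unramified self-dual cuspidal representation of $\mathrm{GL}_3$ with trivial central character is the adjoint lift $\mathrm{Ad}\,\pi$ of an unramified cuspidal representation $\pi$ of $\mathrm{GL}_2$.

(ii) If $\pi$ is a cuspidal representation of $\mathrm{GL}_2$, then $\mathrm{Sym}^3\pi$ is automorphic on $\mathrm{GL}_4$. It is cuspidal unless $\pi$ or $\mathrm{Ad}\,\pi$ is isomorphic to its twist by a non-trivial Hecke character.
\end{lemma}

\noindent Apply (i) to the representation generated by $\phi$. The unramified Hecke characters of $\mathbb Q$ are the powers of the norm, so after a twist $\pi$ has trivial central character and $\mathrm{Ad}\,\pi=\mathrm{Sym}^2\pi$. A character fixing $\pi$ or $\mathrm{Ad}\,\pi$ is unramified and of finite order, and hence trivial. Thus $\pi$, $\mathrm{Sym}^2\pi$, and $\mathrm{Sym}^3\pi$ are unitary, self-dual, and cuspidal. Their Dirichlet coefficients at $p$ are the real numbers
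\begin{align}\label{coefficients}
\lambda_\pi(p),\qquad \lambda_\pi(p)^2-1=A(p,1),\qquad \lambda_\pi(p)^3-2\lambda_\pi(p).
\end{align}
The following prime number theorem of Wu and Ye \cite[Theorem 3]{WY} applies to each of them.

\begin{lemma}\label{PNT}
Let $\Pi$ be a self-dual unitary cuspidal representation of $\mathrm{GL}_n$, where $2\leq n\leq4$, with Dirichlet coefficients $\lambda_\Pi(m)$. Then, for some $c=c(\Pi)>0$,
\begin{align*}
\sum_{p\leq x}|\lambda_\Pi(p)|^2\log p=x+O_\Pi\left(xe^{-c\sqrt{\log x}}\right).
\end{align*}
\end{lemma}

\noindent The last result we need concerns the Riemann zeta function.

\begin{lemma}\label{zeta}
For $\Re s>1$ we have
\begin{align*}
\sum_{n=1}^\infty\frac{\Lambda(n)}{n^s}=-\frac{\zeta'}{\zeta}(s)\ll\frac1{|s-1|}+\big(\log(3+|\Im s|)\big)^{7/10}.
\end{align*}
\end{lemma}

\noindent For large $|\Im s|$ this is a weak form of the Vinogradov-Korobov estimate, which gives the bound $(\log|\Im s|)^{2/3}(\log\log|\Im s|)^{1/3}$, see \cite[Theorem 8.29]{IK}. For bounded $|\Im s|$ it holds because $\zeta$ has a simple pole at $s=1$ and no zeros with $\Re s\geq1$.

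\section{Proof of Theorem \ref{main}}

The argument rests on two lemmas, which are proved at the end of this section. The first says that each sign is taken on a positive proportion of the primes.

\begin{lemma}\label{primes}
Fix $\kappa>1$. For both signs and all sufficiently large $x$,
\begin{align*}
\sum_{\substack{x<p\leq x^\kappa\\ g(p)=\pm1}}\frac{\log p}p\geq\frac{\kappa-1}{20}\log x.
\end{align*}
\end{lemma}

\noindent By a \emph{random prime from $(x,x^\kappa]$} we mean a random variable $\bp$ whose values are the primes $p\in(x,x^\kappa]$ with $g(p)\neq0$, taken with probabilities proportional to $(\log p)/p$. The normalising sum is $\asymp(\kappa-1)\log x$ by Lemma \ref{primes} and Mertens' theorem. Hence, for large $x$ and every $n\geq1$,
\begin{align}\label{probabilities}
\Prob\big(g(\bp)=\pm1\big)\gg1\qquad\text{and}\qquad\Prob(\bp=n)\ll_\kappa\frac{\Lambda(n)}{n\log x}\ll_\kappa\frac1n,
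\end{align}
where the first bound holds for each sign separately.

\begin{lemma}\label{gap}
Let $L:=(\log X)^{3/4}$ and $Y:=e^L$. Let $\bp$ be a random prime from $(Y,Y^2]$, and set
\begin{align*}
D(t):=\E\big[g(\bp)\bp^{-it}\big].
\end{align*}
There is a constant $0<\rho<1$ such that $|D(t)|\leq\rho$ for all sufficiently large $X$ and all $|t|\leq X^2$.
\end{lemma}

\noindent Let us deduce the theorem. Fix $0<\varepsilon<1/2$, let $X\longrightarrow\infty$, and put
\begin{align*}
Q:=X^{1-\varepsilon},\qquad r:=\big\lfloor(\log X)^{1/5}\big\rfloor.
\end{align*}
Choose independently a random prime $\bq$ from $(Q,X^{1-\varepsilon/2}]$ and random primes $\bp_1,\dots,\bp_r$ from $(Y,Y^2]$. Define
\begin{align*}
\bm:=\bq\,\bp_1\cdots\bp_r\qquad\text{and}\qquad\xi:=g(\bq)g(\bp_1)\cdots g(\bp_r)\in\{-1,1\}.
\end{align*}
Since $Y^{2r}\leq\exp(2(\log X)^{19/20})=X^{o(1)}$, we have $Y^2<Q<\bm\leq X$. Let $\mathcal B$ be the event that two of the $\bp_i$ coincide. By (\ref{probabilities}),
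\begin{align}\label{repeat}
\Prob(\mathcal B)\leq r^2\max_n\Prob(\bp_1=n)\ll r^2/Y=o(1).
\end{align}
Outside $\mathcal B$ the $r+1$ primes are distinct, and so $\xi=g(\bm)$.

For $u\in\mathbb R$ consider the short interval $I_u:=[e^u,e^{u+1/Q}]$ and the sums
\begin{align*}
S_1(u):=Q\,\E\big[\xi\,1_{I_u}(\bm)\big]\qquad\text{and}\qquad S_2(u):=Q\,\Prob(\bm\in I_u).
\end{align*}
Both vanish outside $[0,\log X]$. For each integer $n\geq1$,
\begin{align}\label{window}
\{u\in\mathbb R:\,n\in I_u\}\ \text{ is an interval of length }1/Q,
\end{align}
and therefore $\int_{\mathbb R}S_2(u)\dd u=1$. Next, (\ref{probabilities}) gives, uniformly in $u$,
\begin{align}\label{flat}
Q\,\Prob(\bq\in I_u)\ll_\varepsilon Q\sum_{\substack{n\in I_u\\ n>Q}}\frac1n\leq Q\left(\frac1Q+\int_{I_u}\frac{\mathrm dy}y\right)=2.
\end{align}
For fixed $\bp_1,\dots,\bp_r$, the condition $\bm\in I_u$ says that $\bq\in I_{u-\log(\bp_1\cdots\bp_r)}$. Thus (\ref{flat}) implies that $S_2(u)\ll_\varepsilon1$.

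We now show that $S_1$ is small on average. Put $h(u):=Q\,\E[g(\bq)1_{I_u}(\bq)]$. By independence,
\begin{align*}
S_1(u)=\E\big[g(\bp_1)\cdots g(\bp_r)\,h\big(u-\log(\bp_1\cdots\bp_r)\big)\big],\qquad\text{so that}\qquad\widehat{S_1}(t)=D(t)^r\,\widehat h(t).
\end{align*}
From (\ref{window}) we get $\int_{\mathbb R}|h(u)|\dd u\leq1$ and $|\widehat h(t)|\leq2Q/|t|$, and from (\ref{flat}) we get $h(u)\ll_\varepsilon1$. We apply Plancherel's theorem, using Lemma \ref{gap} for $|t|\leq X^2$ and $|D(t)|\leq1$ elsewhere:
\begin{align*}
\int_{\mathbb R}|S_1(u)|^2\dd u\leq\rho^{2r}\int_{\mathbb R}|h(u)|^2\dd u+\frac1{2\pi}\int_{|t|>X^2}\frac{4Q^2}{t^2}\dd t\ll_\varepsilon\rho^{2r}+X^{-2\varepsilon}.
\end{align*}
The right-hand side decays faster than any power of $\log X$. As $S_1$ is supported in $[0,\log X]$, the Cauchy-Schwarz inequality yields
\begin{align}\label{small}
\int_{\mathbb R}|S_1(u)|\dd u=o(1).
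\end{align}

Let $\mathcal S$ be the set of $u$ for which $g$ takes both values $1$ and $-1$ on the integers of $I_u\cap[1,X]$. If $u\notin\mathcal S$, then $\xi$ has the same value at all outcomes outside $\mathcal B$ for which $\bm\in I_u$. For such $u$ we therefore have
\begin{align*}
S_2(u)\leq|S_1(u)|+2Q\,\Prob\big(\mathcal B\text{ and }\bm\in I_u\big).
\end{align*}
By (\ref{window}), (\ref{small}), and (\ref{repeat}), the integral of the right-hand side over $\mathbb R$ is $o(1)+2\Prob(\mathcal B)=o(1)$. Consequently
\begin{align*}
1-o(1)\leq\int_{\mathcal S}S_2(u)\dd u\ll_\varepsilon|\mathcal S|.
\end{align*}
For every $u\in\mathcal S$ the interval $I_u$ contains a sign change $a<b\leq X$. By (\ref{window}), a given sign change lies in $I_u$ only for a set of $u$ of measure at most $1/Q$. The number of sign changes is thus at least $Q|\mathcal S|\gg_\varepsilon X^{1-\varepsilon}$. \qed

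\subsection{Proof of Lemma \ref{primes}}

Write $a=A(p,1)$, and let $\langle\,\cdot\,\rangle$ denote the average over all primes $x<p\leq x^\kappa$ with weights $(\log p)/p$. The total weight is $(\kappa-1)\log x+O(1)$. The squares of the three numbers in (\ref{coefficients}) are $a+1$, $a^2$, and $(a+1)(a-1)^2$. In particular $a\geq-1$. Lemma \ref{PNT} and partial summation show that each square has average $1+o(1)$ as $x\longrightarrow\infty$, that is,
\begin{align*}
\langle a\rangle=o(1),\qquad\langle a^2\rangle=1+o(1),\qquad\big\langle(a+1)(a-1)^2\big\rangle=1+o(1).
\end{align*}
For all $a\geq-1$ we have
\begin{align*}
(1-|a|)^2\leq(a+1)(a-1)^2.
\end{align*}
For $a\geq0$ this follows from $a+1\geq1$, and for $-1\leq a\leq0$ from $0\leq1+a\leq(a-1)^2$. Averaging this inequality gives $\langle|a|\rangle\geq1/2-o(1)$. By the Cauchy-Schwarz inequality,
\begin{align*}
\frac14-o(1)\leq\frac{\langle|a|\rangle\pm\langle a\rangle}2=\big\langle|a|\,1_{(0,\infty)}(\pm a)\big\rangle\leq\langle a^2\rangle^{1/2}\big\langle1_{(0,\infty)}(\pm a)\big\rangle^{1/2}.
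\end{align*}
Each sign therefore carries a proportion at least $1/16-o(1)$ of the total weight, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{gap}}

Fix $|t|\leq X^2$. Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\omega D(t)=|D(t)|$, and put $z:=\omega g(\bp)\bp^{-it}$. Since $|z|=1$,
\begin{align*}
\big(\E|z-1|\big)^2\leq\E\big[|z-1|^2\big]=2-2|D(t)|.
\end{align*}
So it is enough to show that $\E|z-1|\gg1$, uniformly in $t$ and $X$.

Suppose first that $|t|\leq1/L$. As $0<\log(\bp/Y)\leq L$, we have $\Re\,(\bp/Y)^{it}\geq\cos1>1/2$. For at least one of the two possible values of $g(\bp)$ we have $\Re\,(g(\bp)\omega Y^{-it})\leq0$. By (\ref{probabilities}) this value occurs with probability $\gg1$, and whenever it does,
\begin{align*}
|z-1|=\big|g(\bp)\omega Y^{-it}-(\bp/Y)^{it}\big|>\frac12.
\end{align*}
Hence $\E|z-1|\gg1$ in this range.

Suppose next that $1/L<|t|\leq X^2$. For an integer $2\leq J\leq X$ put
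\begin{align*}
Z:=\sum_{j=1}^Jz^{2j}=\sum_{j=1}^J\big(\omega\bp^{-it}\big)^{2j}.
\end{align*}
The sign $g(\bp)$ has disappeared because the exponents are even. Since $n^{1/L}\leq e^2$ for $n\leq Y^2$, (\ref{probabilities}) gives $\Prob(\bp=n)\ll L^{-1}\Lambda(n)n^{-1-1/L}$ for every $n\geq1$. Expanding the square and applying Lemma \ref{zeta} with $|t|L>1$, we obtain
\begin{align*}
\E\big[|Z|^2\big]&\ll\frac1L\sum_{n=1}^\infty\frac{\Lambda(n)}{n^{1+1/L}}\Bigg|\sum_{j=1}^J\big(\omega n^{-it}\big)^{2j}\Bigg|^2
\leq\frac1L\sum_{j,k=1}^J\left|\frac{\zeta'}\zeta\left(1+\frac1L+2i(j-k)t\right)\right|\\
&\ll\sum_{j,k=1}^J\left(\frac1{1+|j-k|}+\frac{(\log X)^{7/10}}L\right)
\ll J\log J+\frac{J^2}{(\log X)^{1/20}}.
\end{align*}
The implied constants do not depend on $J$, $t$, or $X$. We may thus fix $J$ to be a constant so large that $\E[|Z|^2]\leq J^2/4$, and hence $\E|Z|\leq J/2$, for all large $X$. On the other hand $|z^{2j}-1|\leq2j|z-1|$, so that $|Z|\geq J-J(J+1)|z-1|$. Taking expectations gives
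\begin{align*}
\E|z-1|\geq\frac1{2(J+1)},
\end{align*}
as required. \qed

\end{document}
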